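# The Brown–Halmos theorem for pluriharmonic symbols: arbitrary kernels and the exact symbol class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eschmeier and Langendörfer characterized Toeplitz operators with pluriharmonic symbol by an operator identity, for the kernels $(1-\langle z,w\rangle)^{-m}$, $m\in\mathbb N$, on the unit ball. We extend their theorem to every reproducing kernel Hilbert space of holomorphic functions that has no common zeros and has the coordinates as multipliers. For all spaces normed by a differential operator, we then determine exactly which symbols occur and give a two-sided norm estimate. On the Drury–Arveson space, the symbols are the bounded pluriharmonic functions whose holomorphic and antiholomorphic parts each satisfy a Carleson measure condition.

## 1. Introduction

### 1.1 Known results

Brown and Halmos [BH] proved that a bounded operator $T$ on $H^2(\mathbb D)$ satisfies $M_z^*TM_z=T$ if and only if it is a Toeplitz operator $T_f$. They also identified the symbols: these are exactly the bounded functions, and $\|T_f\|=\|f\|_\infty$.

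Louhichi and Olofsson [LO] found an analogous identity for harmonic symbols on the standard Bergman spaces of the disc with integer weight. Olofsson and Wennman [OW] treated all standard weights.

For real $m>0$, let $H_m$ be the space on the unit ball $\mathbb B\subset\mathbb C^n$ with kernel $(1-\langle z,w\rangle)^{-m}$. It is the Drury–Arveson space for $m=1$, the Hardy space for $m=n$, and a weighted Bergman space for $m>n$.

Let $M_i$ be multiplication by $z_i$ and put $\sigma(T)=\sum_iM_iTM_i^*$. Let $\mathbf M=(M_1,\dots,M_n)$ be the row operator, $P_*$ the projection onto $\operatorname{ran}\mathbf M^*$, and $\mathbf M'=\mathbf M(\mathbf M^*\mathbf M)^{-1}P_*$ the Cauchy dual.

**Theorem (Eschmeier–Langendörfer [EL]).** *Let $m\ge1$ be an integer. A bounded operator $T$ on $H_m$ acts on polynomials as $M_g+M_h^*$, for some $g,h\in H_m$, if and only if*
$$\mathbf M'^*T\mathbf M'=P_*\Big(\bigoplus\sum_{j=0}^{m-1}(-1)^j\binom m{j+1}\sigma^j(T)\Big)P_*.\tag{1}$$

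Langendörfer [La] extended this to unitarily invariant spaces on the ball, under additional hypotheses on the kernel. Panja [Pa] recently characterized Toeplitz operators with bounded harmonic symbol on weighted Bergman spaces of the disc by an operator identity, and as the fixed points of a normal unital completely positive map. (I have seen only parts of [La] and [Pa]; no proof below depends on them.)

Popescu [Po] proved noncommutative analogues. Kujur and Reza [KR] treated a different class of Toeplitz operators on the Dirichlet space, for which $T_{\bar z}\ne T_z^*$.

The commutative results above are confined to the disc and the ball. Moreover, for $m<n$ the theorem of [EL] assumes that $T$ is bounded and does not say which functions $g+\bar h$ arise. We remove both limitations.

### 1.2 The identity for arbitrary kernels

Throughout, $\Omega\subset\mathbb C^n$ is a connected open set containing $0$, and $\mathcal H$ is a Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel $K(z,w)=k_w(z)$. Our only standing assumptions are:

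* $K(z,z)>0$ for every $z\in\Omega$;
* the coordinates $z_1,\dots,z_n$ are multipliers of $\mathcal H$.

No symmetry is assumed, $K$ may have zeros, and the polynomials need not be dense.

Define $e_\alpha\in\mathcal H$ by $\langle u,e_\alpha\rangle=\partial^\alpha u(0)/\alpha!$. The span $\mathcal J$ of these vectors is dense by the identity theorem. In the rotation-invariant case, $\mathcal J=\mathbb C[z]$ (see §3.2).

**Definition.** Let $f=g+\bar h$ with $g,h\in\mathcal O(\Omega)$. A bounded operator $T$ is the *Toeplitz operator $T_f$* if $g\mathcal J\subset\mathcal H$, $h\mathcal J\subset\mathcal H$, and
$$\langle Tu,v\rangle=\langle gu,v\rangle+\langle u,hv\rangle\qquad(u,v\in\mathcal J).\tag{2}$$
If such an operator exists, we call $f$ a *symbol*.

The pair $(g,h)$ is determined by $f$ up to $(g+c,h-\bar c)$, and this change does not affect (2).

Let $Q$ be the projection onto $\{u\in\mathcal H:u(0)=0\}$. Near $(0,0)$, expand
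$$1-\frac{K(z,0)K(0,w)}{K(0,0)K(z,w)}=\sum_{\alpha,\beta}b_{\alpha\beta}z^\alpha\bar w^\beta .$$
The *Brown–Halmos identity* of $\mathcal H$ is
$$QTQ=\sum_{\alpha,\beta}b_{\alpha\beta}\,M^\alpha TM^{*\beta},\tag{BH}$$
understood as an equality of sesquilinear forms on $\mathcal J$. For each pair of vectors in $\mathcal J$ the sum is finite, because $M^{*\beta}e_\gamma$ equals $e_{\gamma-\beta}$ if $\beta\le\gamma$ and $0$ otherwise. Whenever the series converges weakly, (BH) is an ordinary operator identity. For the spaces of [EL], it is equivalent to (1).

Write $\widetilde T(z)=\langle Tk_z,k_z\rangle/K(z,z)$ for the Berezin transform. Let $\Pi$ be the projection of $\mathcal H\otimes\mathcal H$ onto the closed span of the vectors $k_w\otimes k_w$.

**Theorem 1.** *For a bounded operator $T$ on $\mathcal H$, the following are equivalent.*

* **(a)** *$T$ satisfies (BH).*
* **(b)** *$\Pi(QTQ\otimes I)\Pi=\Pi(T\otimes Q)\Pi$.*
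* **(c)** *$T=T_f$ for some $f=g+\bar h$.*
* **(d)** *$\widetilde T$ is pluriharmonic on some nonempty open subset of $\Omega$.*
* **(e)** *$T$ is in the weak operator closure of $\{M_\varphi+M_\psi^*:\varphi,\psi\text{ multipliers}\}$.*

*In this case $f=\widetilde T$, and (2) holds for all $u,v\in\mathcal H$ with $gu,hv\in\mathcal H$. Moreover, put*
$$s_t=\sum_{k\ge0}\frac{(t^2gh)^k}{(2k+1)!}\qquad(t>0).$$
*Then $gs_t$ and $hs_t$ are multipliers, and*
$$\|M_{gs_t}+M_{hs_t}^*\|\le e^{t\|T\|/2}\|T\|,\qquad M_{gs_t}+M_{hs_t}^*\to T\ \text{ strongly as }t\downarrow0.\tag{3}$$

On rotation-invariant spaces, approximation by Fejér means is familiar and underlies [EL]. Formula (3) replaces it in general.

### 1.3 The symbols

We say that $\mathcal H$ is of *Sobolev type of order $N$* if there are a positive Borel measure $\mu$ on $\Omega$ and a differential operator $D=\sum_{|\alpha|\le N}a_\alpha\partial^\alpha$, with Borel coefficients $a_\alpha:\Omega\to\mathbb C^r$, such that
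$$\mathcal H=\{u\in\mathcal O(\Omega):Du\in L^2(\mu;\mathbb C^r)\},\qquad\|u\|=\|Du\|_{L^2}.$$
This includes all squared norms $\sum_{|\alpha|\le N}\int|\partial^\alpha u|^2d\mu_\alpha$ with $\sigma$-finite measures $\mu_\alpha$. It thus covers Bergman and Dirichlet spaces with arbitrary weights. It also covers every $H_m$ with its exact norm (§5).

For $p\in\mathcal O(\Omega)$, define the iterated commutators
$$D_{p,0}=D,\qquad D_{p,k+1}u=D_{p,k}(pu)-pD_{p,k}u.$$
Their norms are taken as operators from $\mathcal H$ to $L^2(\mu;\mathbb C^r)$.

**Theorem 2.** *Let $\mathcal H$ be of Sobolev type of order $N$. For $p\in\mathcal O(\Omega)$, the following are equivalent.*

* **(i)** *$\operatorname{Re}p$ is a symbol.*
* **(ii)** *$e^p$ and $e^{-p}$ are multipliers.*
* **(iii)** *$\operatorname{Re}p$ is bounded and $D_{p,1},\dots,D_{p,N}$ are bounded.*

*A function $f=g+\bar h$ is a symbol if and only if these conditions hold for both $p=g+h$ and $p=-i(g-h)$. Every symbol satisfies*
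$$\|T_f\|\le\|f\|_\infty+\|D_{g,1}\|+\|D_{h,1}\|\le(1+4eN)\|T_f\|.\tag{4}$$

Taking $N=0$ settles the case of weighted Bergman spaces satisfying the standing assumptions, on any domain. The solutions of (BH) are exactly the classical Toeplitz operators with bounded symbol $f=g+\bar h$, and $\|T_f\|=\|f\|_\infty$.

For general $N$ and simply connected $\Omega$, the self-adjoint solutions are exactly the operators $T_{\log|\varphi|}$ with $\varphi$ an invertible multiplier.

On the ball the criterion takes a concrete form. Let $R=\sum_iz_i\partial_i$, and let $\|\cdot\|_m$ denote the norm of $H_m$.

**Theorem 3.** *Let $m>0$ be real, and let $\ell\ge1$ be an integer with $m+2\ell>n$. For $g\in\mathcal O(\mathbb B)$, put*
$$\mathcal C(g)^2=\sup_{\|u\|_m\le1}\int_{\mathbb B}|u|^2\,|R^\ell g|^2\,(1-|z|^2)^{m+2\ell-n-1}\,dV.$$
*The bounded solutions of (BH) on $H_m$ correspond bijectively, through $f\mapsto T_f$, to the bounded pluriharmonic functions $f=g+\bar h$ with $\mathcal C(g)+\mathcal C(h)<\infty$. Moreover,*
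$$\|T_f\|\asymp\|f\|_\infty+\mathcal C(g)+\mathcal C(h),$$
*with constants depending only on $m,n,\ell$.*

The case $h=0$ is the known description of multipliers; see [OF]. The general case does not reduce to it, since $g$ and $h$ may both be unbounded. For the Drury–Arveson space, the Carleson measures that appear are described geometrically in [ARS].

To my knowledge, Theorem 1 is new in this generality, and Theorems 2 and 3 are new already for the spaces of [EL] with $m<n$. We also show that a fixed-point description like Panja's is impossible on these spaces in several variables.

**Proposition 4.** *Suppose that $n\ge2$, or that $n=1$ and $m<1$. No normal unital completely positive map on $B(H_m)$ has the Toeplitz operators with pluriharmonic symbol as its set of fixed points.*

**Sources of the methods.** Substituting operators into $1/K$ is the hereditary calculus of Agler and of Arazy–Engliš; see [AM, AE]. The function defining $b_{\alpha\beta}$ is familiar from complete Pick kernels [AM]. Lemma 5 is a reproducing kernel version of the Lumer–Phillips argument. The interpolation in §4 is related to differentiation formulas for quotients and powers of multipliers [CHZ, XYZZ].

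## 2. Groups of multipliers

For a bounded operator $T$, put $K_T(z,w)=\langle Tk_w,k_z\rangle$. This function is holomorphic in $(z,\bar w)$ and determines $T$. Since $k_w=\sum_\beta e_\beta\bar w^\beta$ near $0$, its Taylor expansion is
$$K_T(z,w)=\sum_{\alpha,\beta}\langle Te_\beta,e_\alpha\rangle z^\alpha\bar w^\beta.\tag{5}$$

For an operator $A$ on $\mathcal H\otimes\mathbb C^d$, define the matrix $K_A(z,w)$ entrywise. For matrix-valued multipliers $\Phi,\Psi$, the operator $M_\Phi AM_\Psi^*$ has kernel $\Phi(z)K_A(z,w)\Psi(w)^*$. A bounded net of operators converges weakly if its kernels converge pointwise.

**Lemma 5.** *Let $G:\Omega\to M_d(\mathbb C)$ be holomorphic and let $c\ge0$. The following are equivalent.*

1. *There is an operator $S$ with $\|S\|\le2c$ and $K_S(z,w)=(G(z)+G(w)^*)K(z,w)$.*
2. *For all real $t$, the function $e^{tG}$ is a multiplier, and $V_t=M_{e^{tG}}$ satisfies $\|V_t\|\le e^{c|t|}$.*
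3. *For all real $t$, the function $e^{tG}$ is a multiplier, and $\|V_t\|\le1+c|t|+o(|t|)$ as $t\to0$.*

*In this case $V_t$ and $V_t^*$ are strongly continuous, and*
$$V_t-V_{-t}^*=\int_0^tV_sSV_{s-t}^*\,ds.\tag{6}$$

*Proof.* Assume 1. For a finite sum $x=\sum_jk_{w_j}\otimes\xi_j$, put
$$\xi_j(t)=e^{tG(w_j)^*}\xi_j,\qquad x(t)=\sum_jk_{w_j}\otimes\xi_j(t).$$
Then
$$\frac d{dt}\|x(t)\|^2=\sum_{i,j}K(w_i,w_j)\big\langle(G(w_i)+G(w_j)^*)\xi_j(t),\xi_i(t)\big\rangle=\langle Sx(t),x(t)\rangle.$$
Gronwall's inequality gives $\|x(t)\|\le e^{c|t|}\|x\|$. So $x\mapsto x(t)$ is well defined and extends to an operator of norm at most $e^{c|t|}$. Its adjoint is multiplication by $e^{tG}$. This proves 2, which implies 3.

Assume 3. Since $\|V_{-t}\|^{-2}I\le V_tV_t^*\le\|V_t\|^2I$, we have
$$\limsup_{t\downarrow0}\big\|(V_tV_t^*-I)/t\big\|\le2c.$$
The kernels of these operators converge pointwise to $(G(z)+G(w)^*)K(z,w)$. Their weak limit is the operator required in 1.

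The group $V_t^*$ is locally bounded and continuous on the vectors $k_w\otimes\xi$, so it is strongly continuous. Thus $V_t\to I$ weakly as $t\to0$. Since $\limsup_{t\to0}\|V_t\|\le1$, this convergence is strong, and the group $V_t$ is strongly continuous too.

Finally, the kernel of $V_sSV_{s-t}^*$ is
$$\frac d{ds}\Big[e^{sG(z)}e^{(s-t)G(w)^*}\Big]K(z,w).$$
Integrating over $[0,t]$ gives (6). ∎

## 3. The general theorem

### 3.1 Proof of Theorem 1

We use two auxiliary conditions:
$$K_{QTQ}\,K=K_T\,K_Q\quad\text{on }\Omega\times\Omega,\tag{7}$$
$$K_T(z,w)=\big(g(z)+\overline{h(w)}\big)K(z,w)\quad\text{for some }g,h\in\mathcal O(\Omega).\tag{8}$$
If $T$ satisfies (8), then so does $T^*$, with $g$ and $h$ interchanged.

Put $P=I-Q$. Then
$$Pk_w=\frac{K(0,w)}{K(0,0)}k_0,\qquad K_P(z,w)=\frac{K(z,0)K(0,w)}{K(0,0)}.$$
In particular, $\sum b_{\alpha\beta}z^\alpha\bar w^\beta=K_Q/K$ near $(0,0)$.

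**Step 1: (a) ⇔ (7) ⇔ (b).** Condition (a) says that, for all $\gamma,\delta$,
$$\langle QTQe_\delta,e_\gamma\rangle=\sum_{\alpha\le\gamma,\ \beta\le\delta}b_{\alpha\beta}\langle Te_{\delta-\beta},e_{\gamma-\alpha}\rangle.$$
By (5), this means $K_{QTQ}=(K_Q/K)K_T$ near $(0,0)$. By the identity theorem, that is equivalent to (7). Testing (b) on $k_w\otimes k_w$ and $k_z\otimes k_z$ shows that (b) is also equivalent to (7).

**Step 2: (7) ⇒ (d).** Since $T-QTQ=QTP+PT$, equation (7) gives
$$(K_{QTP}+K_{PT})K=K_TK_P.$$
Near $(0,0)$ we may divide by $KK_P$, which yields
$$\frac{K_T(z,w)}{K(z,w)}=\frac{K_{QT}(z,0)}{K(z,0)}+\frac{K_T(0,w)}{K(0,w)}.$$
Setting $w=z$ proves (d).

**Step 3: (d) ⇒ (8).** On a small ball $U$, write $\widetilde T=g+\bar h$ with $g,h\in\mathcal O(U)$. A function holomorphic in $(z,\bar w)$ is determined by its values on the diagonal. Hence the formula in (8) holds on $U\times U$.

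For $w\in U$, the function $F_w=Tk_w-\overline{h(w)}k_w\in\mathcal H$ equals $gk_w$ on $U$. Therefore $F_wk_{w'}=F_{w'}k_w$ on all of $\Omega$ for $w,w'\in U$.

For each $z\in\Omega$ there is $w\in U$ with $k_w(z)\ne0$. Otherwise $k_z$ would vanish on $U$, and hence identically. So the quotients $F_w/k_w$ patch together to a holomorphic extension of $g$ to $\Omega$. The same argument for $T^*$ extends $h$, and the identity theorem gives (8).

**Step 4: (8) ⇒ (7).** Put $F(z,w)=g(z)+\overline{h(w)}$. Expanding $QTQ=T-TP-PT+PTP$ gives
$$K_{QTQ}=FK-\big(F(z,0)+F(0,w)-F(0,0)\big)K_P=F\,(K-K_P)=FK_Q.$$
Multiplying by $K$ gives (7).

**Step 5: (8) ⇔ (c), with the same $g,h$.** Under (8), we have $gk_w=Tk_w-\overline{h(w)}k_w$. The right side is an $\mathcal H$-valued antiholomorphic function of $w$. Evaluating at points shows that its Taylor coefficients are the functions $ge_\beta$. Thus $g\mathcal J\subset\mathcal H$, and likewise $h\mathcal J\subset\mathcal H$.

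Whenever these two inclusions hold, the coefficient of $z^\alpha\bar w^\beta$ on the right side of (8) is
$$\langle ge_\beta,e_\alpha\rangle+\langle e_\beta,he_\alpha\rangle.$$
By (5), conditions (2) and (8) are then equivalent. Setting $w=z$ in (8) gives $f=\widetilde T$.

**Step 6: (e) ⇒ (7).** Each $M_\varphi+M_\psi^*$ satisfies (8), and hence (7). Condition (7) is preserved under weak limits.

**Step 7: (8) ⇒ (e), and the remaining assertions.** Apply Lemma 5 with
$$G=\begin{pmatrix}0&g\\h&0\end{pmatrix},\qquad S=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad c=\frac{\|T\|}2.$$
Put $W_t=(V_t-V_{-t}^*)/t$ for $t>0$. By (6), $\|W_t\|\le e^{ct}\|T\|$, and $W_t\to S$ strongly as $t\downarrow0$.

Since $G^2=ghI$, the off-diagonal part of $e^{\pm tG}$ is $\pm ts_tG$. Hence $gs_t$ and $hs_t$ are multipliers, and the $(1,2)$ entry of $W_t$ is $M_{gs_t}+M_{hs_t}^*$. This proves (3), and with it (e).

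If $x$ and $Gx$ belong to $\mathcal H\otimes\mathbb C^2$, then $V_tx-x=\int_0^tV_s(Gx)\,ds$, as one checks pointwise. For two such vectors $x,y$, we get
$$\langle W_tx,y\rangle=\Big\langle\frac{V_tx-x}t,y\Big\rangle+\Big\langle x,\frac{y-V_{-t}y}t\Big\rangle\longrightarrow\langle Gx,y\rangle+\langle x,Gy\rangle.$$
The left side tends to $\langle Sx,y\rangle$. Taking $x=(0,u)$ and $y=(v,0)$ proves (2) whenever $u,v,gu,hv\in\mathcal H$. ∎

### 3.2 Relation to the theorem of Eschmeier and Langendörfer

Suppose that $\Omega$ and $K$ are invariant under $z\mapsto e^{i\theta}z$. By (5) with $T=I$, we have $\langle e_\beta,e_\alpha\rangle=0$ unless $|\alpha|=|\beta|$. So $e_\beta$ is a homogeneous polynomial of degree $|\beta|$.

In particular $e_0$ is a nonzero constant, so $\mathcal H$ contains all polynomials. The $e_\alpha$ are then linearly independent, being biorthogonal to the monomials. Counting dimensions in each degree gives $\mathcal J=\mathbb C[z]$. On $H_m$, formula (2) is therefore the definition of [EL], paired with a polynomial $v$.

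For integer $m$, the identity (BH) on $H_m$ reads
$$QTQ=\sum_{j=1}^m(-1)^{j-1}\binom mj\sigma^j(T)=\mathbf M\Big(\bigoplus\sum_{j=0}^{m-1}(-1)^j\binom m{j+1}\sigma^j(T)\Big)\mathbf M^*.$$
Since $\operatorname{ran}\mathbf M=\operatorname{ran}Q$, we have $\mathbf M'\mathbf M^*=Q$, $\mathbf M^*\mathbf M'=P_*$ and $Q\mathbf M'=\mathbf M'$. Multiplying the last display by $\mathbf M'^*$ on the left and $\mathbf M'$ on the right gives (1). Multiplying (1) by $\mathbf M$ and $\mathbf M^*$ reverses this step. Thus Theorem 1 contains the theorem of [EL].

More generally, (BH) is a finite identity on a rotation-invariant space whenever $1/K$ is a polynomial in $(z,\bar w)$. This includes the Bergman space of every bounded symmetric domain in its circled realization.

## 4. Proof of Theorem 2

By (8), the symbols form a vector space closed under conjugation, the map $f\mapsto T_f$ is linear, and $T_{\bar f}=T_f^*$. Also $\|f\|_\infty\le\|T_f\|$, because $f=\widetilde T_f$.

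For $f=g+\bar h$, put
$$p_1=g+h,\qquad p_2=-i(g-h).\tag{9}$$
Then $\operatorname{Re}f=\operatorname{Re}p_1$ and $\operatorname{Im}f=\operatorname{Re}p_2$. So $f$ is a symbol if and only if both $\operatorname{Re}p_j$ are symbols, and in that case $\|T_{\operatorname{Re}p_j}\|\le\|T_f\|$.

For $p,u\in\mathcal O(\Omega)$ and real $t$, we have the pointwise identity
$$A_p(t)u:=e^{-tp}D(e^{tp}u)=\sum_{k=0}^N\frac{t^k}{k!}D_{p,k}u.\tag{10}$$
Indeed, by the Leibniz rule, $A_p(t)u$ is a polynomial in $t$ of degree at most $N$. By induction, its $k$th derivative in $t$ is $e^{-tp}D_{p,k}(e^{tp}u)$.

**(i) ⇒ (ii).** Lemma 5 with $G=p$ and $S=2T_{\operatorname{Re}p}$ gives
$$\|M_{e^{tp}}\|\le\exp\big(|t|\,\|T_{\operatorname{Re}p}\|\big)\qquad(t\in\mathbb R).\tag{11}$$

**(ii) ⇒ (iii).** Let $L=\max(\|M_{e^p}\|,\|M_{e^{-p}}\|)\ge1$. A multiplier is bounded pointwise by its multiplier norm, so $|\operatorname{Re}p|\le\log L$. Hence $\|A_p(j)\|\le L^{2j}$ for $j=0,\dots,N$.

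By (10) and Lagrange interpolation, each $D_{p,k}$ is a linear combination of $A_p(0),\dots,A_p(N)$, with coefficients depending only on $k$ and $N$. Thus $\|D_{p,k}\|\le C_NL^{2N}$.

**(iii) ⇒ (i).** For $u\in\mathcal H$, formula (10) gives
$$\|D(e^{tp}u)\|_{L^2}\le e^{|t|\|\operatorname{Re}p\|_\infty}\Big(1+\sum_{k=1}^N\frac{|t|^k}{k!}\|D_{p,k}\|\Big)\|u\|.$$
So condition 3 of Lemma 5 holds with $c=\|\operatorname{Re}p\|_\infty+\|D_{p,1}\|$. The operator $S/2$ supplied by the lemma satisfies (8) with $g=h=p/2$. Hence $\operatorname{Re}p$ is a symbol and $\|T_{\operatorname{Re}p}\|\le c$.

The last two implications also give the quantitative statement
$$\|M_{e^{\pm p}}\|\le L\quad\Longrightarrow\quad\|T_{\operatorname{Re}p}\|\le\log L+C_NL^{2N}.\tag{12}$$

**The estimate (4).** Let $c=\|T_f\|$. If $c=0$, then $f=0$ and $g,h$ are constant, so (4) is trivial.

Otherwise, let $p$ be $p_1$ or $p_2$. By (11) and the bound $|\operatorname{Re}p|\le c$,
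$$\|A_p(t)\|\le e^{2c|t|}\le e\qquad\text{for }|t|\le\frac1{2c}.$$
Bernstein's inequality states that $|q'(0)|\le(N/a)\max_{[-a,a]}|q|$ for polynomials $q$ of degree at most $N$. Apply it to $q(t)=\langle A_p(t)u,y\rangle$, for unit vectors $u\in\mathcal H$ and $y\in L^2$. This gives $\|D_{p,1}\|\le2eNc$.

Since $g=(p_1+ip_2)/2$ and $h=(p_1-ip_2)/2$, the same bound holds for $D_{g,1}$ and $D_{h,1}$. Together with $\|f\|_\infty\le c$, this proves the second inequality in (4).

For $u,v\in\mathcal J$, substitute $D(gu)=gDu+D_{g,1}u$ and $D(hv)=hDv+D_{h,1}v$ into (2). We obtain
$$\langle T_fu,v\rangle=\langle fDu,Dv\rangle_{L^2}+\langle D_{g,1}u,Dv\rangle_{L^2}+\langle Du,D_{h,1}v\rangle_{L^2}.$$
This proves the first inequality. For $N=0$ and $D=1$, it also shows that $T_f$ is the compression of multiplication by $f$ on $L^2(\mu)$. ∎

**The Sobolev hypothesis cannot simply be dropped.** Renorm $H^2(\mathbb D)$ so that the monomials remain orthogonal, with $\|z^k\|=1$ for even $k$ and $\|z^k\|=2$ for odd $k$. The multipliers are still the bounded holomorphic functions. The odd function $p=i\log\frac{1+z}{1-z}$ has bounded real part, so (ii) holds.

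For an even polynomial $u$ and an odd polynomial $v$,
$$\langle pu,v\rangle+\langle u,pv\rangle=\int_{\mathbb T}(4p+\bar p)\,u\bar v\,\frac{d\theta}{2\pi}.$$
Suppose that this form were bounded. Multiplying $u$ and $v$ by a common power of $z^2$ would extend the bound to even and odd trigonometric polynomials. Since $4p+\bar p$ is odd, this would force $4p+\bar p\in L^\infty(\mathbb T)$. But its imaginary part $3\operatorname{Im}p$ is unbounded. So (i) fails.

## 5. Proof of Theorem 3

Norms in this section may take the value $+\infty$. Implied constants depend only on the dimension and on the indices involved.

The monomials are orthogonal in $H_a$, with $\|z^\alpha\|_a^2=\alpha!/(a)_{|\alpha|}$, where $(a)_k=a(a+1)\cdots(a+k-1)$. For $a>n$,
$$\|u\|_a^2=c_a\int_{\mathbb B}|u|^2(1-|z|^2)^{a-n-1}dV.\tag{13}$$

For all $a>0$ and $u\in\mathcal O(\mathbb B)$,
$$\|u\|_a^2=\|u\|_{a+1}^2+\frac1{a(a+1)}\sum_{i=1}^n\|\partial_iu\|_{a+2}^2.\tag{14}$$
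To check this, note that both sides are diagonal in the monomials. For $u=z^\alpha$ with $|\alpha|=k$, the two terms on the right are $a\,\alpha!/(a)_{k+1}$ and $k\,\alpha!/(a)_{k+1}$. Their sum is $\alpha!/(a)_k$.

Start with $a=m$ and apply (14) to every term, $n$ times in succession. All the resulting indices exceed $n$. By (13), **$H_m$ is of Sobolev type of order $n$**, with its exact norm.

A comparison on monomials also gives
$$\|u\|_a\asymp|u(0)|+\|Ru\|_{a+2}.\tag{15}$$

Let $\|\varphi\|_{a,b}$ be the norm of multiplication by $\varphi$ from $H_a$ to $H_b$. The following facts are standard (compare [OF]); we include their proofs.

**Lemma 6.** *Let $0<a\le b$ and $\varphi\in\mathcal O(\mathbb B)$.*

1. *$\|\varphi\|_{a+c,b+c}\le\|\varphi\|_{a,b}$ for $c\ge0$.*
2. *$\|\varphi\|_{a,b}\asymp\|\varphi\|_{a+2,b+2}+\|R\varphi\|_{a,b+2}$.*
3. *If $a<b$ and $\varphi(0)=0$, then $\|\varphi\|_{a,b}\asymp\|R\varphi\|_{a,b+2}$.*

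*Proof.* The inequality $\|\varphi\|_{a,b}\le C$ is equivalent to positivity of the kernel
$$C^2(1-\langle z,w\rangle)^{-b}-\varphi(z)\overline{\varphi(w)}(1-\langle z,w\rangle)^{-a}.$$
Multiplying by the positive kernel $(1-\langle z,w\rangle)^{-c}$ proves 1.

For 2, use $R(\varphi u)=(R\varphi)u+\varphi Ru$. With (15) and part 1, this gives $\|R\varphi\|_{a,b+2}\lesssim\|\varphi\|_{a,b}$. Conversely,
$$\|\varphi u\|_b\lesssim|\varphi(0)u(0)|+\|(R\varphi)u\|_{b+2}+\|\varphi Ru\|_{b+2}.$$
Since $|\varphi(0)|\le\|\varphi\|_{a+2,b+2}$, another application of (15) proves 2.

For 3, put $A=\|R\varphi\|_{a,b+2}$ and $\gamma=(b-a)/2>0$. By part 2, it remains to prove $\|\varphi\|_{a,b}\lesssim A$. Iterating part 2, and using part 1 and (13), gives
$$\|\varphi\|_{a,b}\lesssim A+\|\varphi\|_{a+2n,b+2n}\lesssim A+\sup_{z\in\mathbb B}(1-|z|^2)^\gamma|\varphi(z)|.$$

Applying the adjoint of multiplication by $R\varphi$ to a kernel function gives $|R\varphi(z)|\le A(1-|z|^2)^{-\gamma-1}$. Since $R\varphi(0)=0$, the Schwarz lemma on $|z|\le1/2$ improves this to
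$$|R\varphi(z)|\lesssim A|z|(1-|z|)^{-\gamma-1}.$$
Now $\varphi(z)=\int_0^1(R\varphi)(tz)\,dt/t$ yields $|\varphi(z)|\lesssim A(1-|z|)^{-\gamma}$, as required. ∎

Apply part 3 to $\varphi=R^jg$, with $a=m$ and $b=m+2j$, for $1\le j<\ell$. Together with (13), this gives
$$\|Rg\|_{m,m+2}\asymp\|R^\ell g\|_{m,m+2\ell}\asymp\mathcal C(g).\tag{16}$$

In the rest of the proof, $p$ denotes either of the functions in (9).

**Necessity.** Let $f$ be a symbol with $\|T_f\|\le1$. Then $\|f\|_\infty\le1$, and (11) gives $\|e^{\pm p}\|_{m,m}\le e$. Since $Rp=R(e^p)\,e^{-p}$, part 2 of Lemma 6 yields
$$\|Rp\|_{m,m+2}\le\|R(e^p)\|_{m,m+2}\,\|e^{-p}\|_{m,m}\lesssim1.$$
The functions $g,h$ are linear combinations of $p_1,p_2$. So (16) gives $\mathcal C(g)+\mathcal C(h)\lesssim1$.

**Sufficiency.** Suppose that $\|f\|_\infty+\mathcal C(g)+\mathcal C(h)\le1$. Then $|\operatorname{Re}p|\le1$, and $\|Rp\|_{m,m+2}\lesssim1$ by (16).

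Since $R(e^{\pm p})=\pm e^{\pm p}Rp$, parts 1 and 2 of Lemma 6 show that, for $a\ge m$,
$$\|e^{\pm p}\|_{a,a}\lesssim\|e^{\pm p}\|_{a+2,a+2}\big(1+\|Rp\|_{a,a+2}\big)\lesssim\|e^{\pm p}\|_{a+2,a+2}.$$
After $n$ steps, (13) gives
$$\|e^{\pm p}\|_{m,m}\lesssim\|e^{\pm p}\|_{m+2n,m+2n}\le e.$$
By Theorem 2 and (12), $\operatorname{Re}p$ is a symbol with $\|T_{\operatorname{Re}p}\|\lesssim1$. Hence $f$ is a symbol with $\|T_f\|\lesssim1$.

The norm equivalence follows by homogeneity, and the bijection follows from Theorem 1. ∎

## 6. Proof of Proposition 4

Let $\mathcal T$ be the space of Toeplitz operators with pluriharmonic symbol on $H_m$. Suppose that it is the set of fixed points of a normal unital completely positive map $\Phi$.

Let $E$ be a point-weak\* cluster point of the means $k^{-1}\sum_{j<k}\Phi^j$. Then $E$ is unital, completely positive, and the identity on $\mathcal T$. Normality gives $\Phi E=E$, so $E$ takes values in $\mathcal T$.

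Let $X$ be $M_iM_i^*$ or $M_i^*M_i$. Since $E(M_i)=M_i$, the Schwarz inequality for $E$ gives $E(X)\ge X$. If $Y\in\mathcal T$ and $Y\ge X$, then $Y=E(Y)\ge E(X)$. Thus $E(X)$ is the least element of $\mathcal T$ above $X$.

Conjugation by the unitaries $u(z)\mapsto u(e^{i\theta}z)$ preserves $\mathcal T$, the order, and $X$. It therefore fixes $E(X)$. The symbol of $E(X)$ is then pluriharmonic and rotation invariant, so it is constant. By minimality,
$$E(X)=\|X\|\,I.\tag{17}$$

We have $M_iM_i^*1=0$, and
$$M_iM_i^*z^\alpha=\frac{\alpha_i}{m+|\alpha|-1}z^\alpha\qquad(\alpha\ne0).$$
So each $M_iM_i^*$ has norm $\rho=\max(1,1/m)$, and so does their sum. By (17),
$$n\rho I=E\Big(\sum_iM_iM_i^*\Big)\le\rho I.$$
This is impossible for $n\ge2$.

Finally, let $n=1$ and $m<1$. Put $w_k=(k+1)/(m+k)$ for $k\ge0$, and $w_{-1}=0$. The operator $Z=M_1^*M_1+M_1M_1^*$ is diagonal with entries $w_k+w_{k-1}$. Since $(w_k)_{k\ge0}$ is strictly decreasing, $\|Z\|=w_0+w_1<2w_0$. But (17) gives $E(Z)=2w_0I$, which contradicts $\|E\|=1$. ∎
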